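\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\go}{G^{(0)}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Boot}{\mathfrak{B}}
\newcommand{\CT}{\mathfrak{C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Continuous-Trace Models]{Continuous-Trace Models for Groupoid Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

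\begin{abstract}
Let $G$ be a Hausdorff \'etale groupoid or a compact Lie group. We prove that every object of the equivariant bootstrap class is $KK^G$-equivalent to a continuous-trace \cs-algebra on whose spectrum $G$ acts properly. For amenable $G$ this applies to every action on a continuous field of type~I algebras. The result is an equivariant form of the Rosenberg--Schochet theorem on commutative models. We also show that every Kasparov class between our models is a fraction of homomorphisms of multiplicity one.
\end{abstract}

\subjclass[2020]{19K35, 19L50, 46L55}
\keywords{Groupoid crossed products, continuous-trace \cs-algebras, bootstrap class, twisted $K$-theory}

\maketitle

\section{Introduction}

A fundamental theorem of Rosenberg and Schochet \cite{RS} says that every separable \cs-algebra of type~I, and more generally every algebra in their bootstrap class, is $KK$-equivalent to a commutative one. Our aim is to prove the corresponding statement for dynamical systems.

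It helps to remember why the classical result holds. Given $A$, choose a free resolution
\begin{equation}
0\longrightarrow F_1\longrightarrow F_0\longrightarrow K_*(A)\longrightarrow 0 .
\end{equation}
Both free groups are the $K$-theory of wedges of spheres, the homomorphism between them comes from a map of spaces, and the mapping cone provides the model. Neither step survives when a group or a groupoid $G$ acts. Resolutions may have infinite length. Their differentials involve transfers and multiplication by vector bundles, and these do not come from maps of spaces. The conclusion fails too. Regard $G=S^3$ as a groupoid consisting of units, and let $A$ have continuous trace, spectrum $S^3$ and Dixmier--Douady class $\delta\neq0$. Then $KK^G(A^{\mathrm{op}},A)$ is the twisted group $K^0_{2\delta}(S^3)=0$. So $A$ is not equivalent to its opposite, and it cannot be equivalent to a commutative algebra.

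We will see that a Dixmier--Douady class is the only noncommutativity one ever needs. Suppose that $G$ is a second countable, locally compact, Hausdorff \'etale groupoid, or a compact Lie group. Our main result, Theorem~\ref{thm-main}, says that every object of the bootstrap class in $KK^G$ is equivalent to a continuous-trace algebra whose spectrum is a proper $G$-space with abelian stabilizers. No assumption is made on dimension, torsion or amenability. An arbitrary separable $G$-algebra has such a model up to $K$-equivalence. The morphisms are just as concrete: by Theorem~\ref{thm-morphisms}, every Kasparov class between two models is a fraction of homomorphisms of multiplicity one, and the relations come from homotopy.

In \S\ref{sec-converse} we go in the other direction. If $G$ is amenable, or just a-T-menable, then every action on a continuous field of type~I algebras lies in the bootstrap class. In particular, every action of a countable amenable group or a compact Lie group on a separable type~I algebra is $KK^G$-equivalent to an action on a continuous-trace algebra.

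Our starting point was the theorem of van Erp and Williams \cite{vEW} that a groupoid crossed product of a continuous-trace algebra is Morita equivalent to the \cs-algebra of a twist. They deduce that its $K$-theory is the twisted $K$-theory of a stack in the sense of \cite{TXL}. For amenable \'etale groupoids, Corollary~\ref{cor-twisted} extends this to all separable coefficient algebras: a single gerbe over a single proper $G$-space accounts for the crossed products by all open subgroupoids. The price is that Morita equivalence is replaced by an equivalence in $K$-theory. We obtain no Morita equivalence for general coefficients, and we do not treat non-\'etale groupoids other than compact Lie groups.

The closest earlier work concerns compact groups. Dell'Ambrogio, Emerson and Meyer \cite{DEM} proved that every object of the equivariant bootstrap class has a model of type~I. For finite groups, Meyer and Nadareishvili \cite{MNa} used a theorem of Arano and Kubota \cite{AK} to show that cyclic subgroups suffice to generate the class. As far as we know, the existence of continuous-trace models is new even for finite groups. We work in the framework of Meyer and Nest \cite{MN}, as extended to \'etale groupoids by B\"onicke and Proietti \cite{BP}.

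Our principal tool is Snaith's theorem \cite{Sn} that $K$-theory is obtained from the stable homotopy of $\C\PP^\infty$ by inverting the Bott class. We use it to trade homomorphisms of arbitrary multiplicity for homomorphisms of multiplicity one. Its relevance to twisted $K$-theory is well known \cite{ABG,Kh}, and so is the special role of line bundles for abelian groups \cite{GM}. Describing $K$-theory by homomorphisms out of $C_0(\R^k)$ goes back to Segal \cite{Se}. To deal with transfers we factor them through vector bundles, as in the theory of correspondences \cite{CS,EM2}. The bundles are supplied by Pardon's theorem \cite{Pa}, which extends a result of L\"uck and Oliver \cite{LO} for discrete groups.

\section{Preliminaries}

Throughout, $G$ is either a second countable, locally compact, Hausdorff \'etale groupoid or a compact Lie group. We refer to these as the \emph{\'etale case} and the \emph{compact case}. A \emph{$G$-algebra} is the section algebra of a groupoid dynamical system as in \cite[\S2]{vEW}, and is always separable. All $G$-spaces are second countable, locally compact and Hausdorff. We write $A(S)$ for the restriction of $A$ to a locally closed set $S\subset\go$, and $S^+$ for the one-point compactification of a space $S$.

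\subsection{Equivariant Kasparov Theory}

We refer to \cite{Ka,LG} for $KK^G$, and to \cite{MN,BP} for its structure as a triangulated category with countable direct sums. Put $\Sigma A=C_0(\R)\otimes A$. The mapping cone of an equivariant homomorphism $f\colon A\to B$ is
\[
C_f=\{(a,\phi)\in A\oplus C_0((0,1],B):\phi(1)=f(a)\},
\]
and $\Sigma A\to\Sigma B\to C_f\to A$ is an exact triangle. Extensions with an equivariant completely positive contractive section also give exact triangles. We allow morphisms of degree $0$ and $1$, so that Bott periodicity identifies $A$ with every $\Sigma^kA$. A subcategory is \emph{localizing} if it is triangulated and closed under countable direct sums. It is then closed under retracts.

A \emph{homotopy colimit} of a sequence $B_0\to B_1\to\cdots$ is an object $B$ in an exact triangle
\[
\textstyle\bigoplus B_n\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus B_n\longrightarrow B .
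\]
Any compatible family of morphisms $B_n\to A$ extends to $B$. A homological functor that preserves direct sums sends $B$ to the direct limit of its values on the $B_n$. If the $B_n$ are increasing invariant ideals in $B$, and there are equivariant completely positive contractions $B\to B_n$ converging pointwise to the identity, then $B$ is their homotopy colimit \cite[\S2.4]{MN}.

Let $\HH_G=(L^2(G)\oplus C_0(\go))^\infty$ and $\K_G=\K(\HH_G)$. Tensor products with $\K_G$ are taken over $\go$. One of the trivial summands gives an equivariant embedding $A\to A\otimes\K_G$, which is a $KK^G$-equivalence.

\subsection{Proper Actions}\label{sec-proper}

Let $Y$ be a proper $G$-space. Classes in $KK^{G\ltimes Y}$ can be pulled back along $G$-maps, tensored over $Y$ with $G\ltimes Y$-algebras, and viewed as classes in $KK^G$. For a $G\ltimes Y$-algebra $B$, let $F(B)$ be the algebra of invariant continuous sections of $B\otimes\K_G$ over $Y$ whose norm vanishes at infinity on $G\backslash Y$. Averaging shows that $F$ preserves exact sequences. We need four known facts.

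\begin{enumerate}
\item If $G\backslash Y$ is compact, then multiplication $C_0(Y)\otimes F(B)\to B\otimes\K_G$ induces an isomorphism $K_*(F(B))\cong KK_*^{G\ltimes Y}(C_0(Y),B)$. This is the Green--Julg theorem for proper groupoids \cite[\S4]{EM1}.
\item A complex $G$-vector bundle $W$ over $Y$ has an invariant metric and an invertible Thom class $\tau_W\in KK^{G\ltimes Y}(C_0(Y),C_0(W))$ \cite{LG}.
\item An equivariant local homeomorphism $p\colon Z\to Y$ has a class $p_!\in KK^{G\ltimes Y}(C_0(Z),C_0(Y))$, given by the field of Hilbert spaces $\ell^2(p^{-1}(y))$. If $p$ is injective, $p_!$ is the inclusion of an ideal.
\item In the \'etale case, if $G\backslash Y$ is compact, there is a complex $G$-vector bundle over $Y$ whose fibre at each $y$ is a nonzero multiple of the regular representation of the stabilizer $G_y$ \cite[Theorem~1.1]{Pa}.
\end{enumerate}

\subsection{Cells and the Bootstrap Class}\label{sec-cells}

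Consider first the \'etale case. A \emph{chart} $(C,U)$ consists of an open set $U\subset\go$ and a finite cyclic group $C$ of pairwise disjoint open bisections with source and range $U$. Their union is an open subgroupoid $C\ltimes U$. The group $C$ acts freely on the right of $G_U=s^{-1}(U)$, and we call
\[
P_{C,U}=C_0(G_U/C)
\]
a \emph{cell}. The set $U$ is embedded in $G_U/C$ as an open subset. By the induction--restriction adjunction \cite[\S2]{BP}, restricting to $C\ltimes U$ and then to the ideal $C_0(U)$ gives an isomorphism
\begin{equation}\label{eq-adj}
KK^G_*(P_{C,U},A)\cong KK_*^{C\ltimes U}(C_0(U),A(U)).
\end{equation}
Let $L\subset U$ be compact and $C$-invariant, with interior $V$. We have $K^C_*(A(L))=KK_*^{C\ltimes L}(C(L),A(L))$. Hence restriction to $V$ and \eqref{eq-adj} give a natural map
\begin{equation}\label{eq-kappa}
\kappa\colon K_*^C(A(L))\to KK^G_*(P_{C,V},A).
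\end{equation}
If $L'\subset V$ is compact and invariant, its characteristic function is an invariant projection in $P_{C,V}(L')$, and
\begin{equation}\label{eq-restrict}
a|_{L'}=\kappa(a)_*[1_{L'}].
\end{equation}
We call $x\in KK^G(B,A)$ a \emph{$K$-equivalence} if it induces isomorphisms $K_*^C(B(L))\to K_*^C(A(L))$ for all charts $(C,U)$ and all compact invariant $L\subset U$.

In the compact case the \emph{cells} are the algebras $C(M)$, where $M=G/H$ and $H$ is closed and abelian. Embed $M$ in a finite-dimensional unitary representation $W$, and let $q\colon N\to M$ be an invariant tubular neighborhood. Define $\mu\colon C(M)\otimes C_0(N)\to C_0(W)$ by $\mu(f\otimes g)=(f\circ q)g$. Poincar\'e duality \cite{Ka,EM2} says that
\begin{equation}\label{eq-dual}
K_*^G(C_0(N)\otimes A)\to KK_*^G(C(M),A),\qquad
\xi\mapsto\tau_W^{-1}\circ[\mu]\circ(1\otimes\xi),
\end{equation}
is an isomorphism. In particular, $KK^G_*(C(M),\cdot)$ has countable values and preserves direct sums. Here a \emph{$K$-equivalence} is a morphism inverted by all of these functors.

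In either case, the \emph{bootstrap class} $\Boot^G$ is the localizing subcategory generated by the cells.

\begin{lemma}\label{lem-whitehead}
A $K$-equivalence between objects of $\Boot^G$ is invertible.
\end{lemma}

\begin{proof}
Its cone $Q$ lies in $\Boot^G$, so it suffices to show that $KK^G_*(P,Q)=0$ for every cell $P$. In the compact case this is the definition. In the \'etale case, write $U$ as a union of invariant open sets $V_n$ with compact closures $\overline V_n\subset V_{n+1}$. Multiplication by invariant cutoff functions shows that $P_{C,U}$ is the homotopy colimit of the $P_{C,V_n}$. By \eqref{eq-adj}, the map $KK_*^G(P_{C,V_{n+1}},Q)\to KK_*^G(P_{C,V_n},Q)$ factors through $K_*^C(Q(\overline V_n))=0$. The claim now follows from the Milnor sequence.
\end{proof}

\begin{example}[Compact Groups]\label{ex-compact}
In the compact case, a $G$-algebra is $KK^G$-equivalent to one of type~I exactly when it lies in the localizing subcategory generated by the algebras $\Ind_H^G\End(E)$, where $E$ is a finite-dimensional projective representation of a closed subgroup $H$ \cite[Theorem~3.10]{DEM}. This subcategory is our $\Boot^G$.

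Indeed, it contains the cells. Conversely, let $E'$ be a faithful representation of $H$, and let $\mathcal F$ be the manifold of full flags in $E\otimes(\C\oplus E')$. Then $H$ acts on $\mathcal F$ with abelian stabilizers. The Dolbeault operator has index $1$, so $\C$ is a retract of $C(\mathcal F)$ in $KK^H$. Tensoring $E$ with the dual of a tautological line gives an $H$-vector bundle over $\mathcal F$, so $C(\mathcal F)\otimes\End(E)$ is equivariantly Morita equivalent to $C(\mathcal F)$. Thus $\Ind_H^G\End(E)$ is a retract of $C(G\times_H\mathcal F)$. This lies in $\Boot^G$, because $G\times_H\mathcal F$ is a finite $G$-CW complex \cite{Il} with abelian stabilizers.

A finite group falls under both of our cases, and the two definitions of $\Boot^G$ agree by \cite[Corollary~3.3]{MNa}.
\end{example}

\section{Building Continuous-Trace Algebras}\label{sec-building}

The model in the next section is assembled one cell at a time, and here we prepare the materials. In outline, the plan is as follows.

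The mapping cone of a homomorphism between continuous-trace algebras need not have continuous trace, as the unital map $\C\to M_2(\C)$ shows. It does have continuous trace if the homomorphism has multiplicity at most one. Such homomorphisms are too scarce to represent all the morphisms from a cell to a given algebra $B$. However, each morphism we need can be represented after $B$ has been enlarged without changing its $KK^G$-class. The enlargement is itself made by a homomorphism of multiplicity one, so that we can iterate and pass to a mapping telescope.

\subsection{Spatial Homomorphisms}

Let $\CT^G$ be the class of $G$-algebras $B$ such that
\begin{enumerate}
\item $B$ has continuous trace,
\item $G$ acts properly on the spectrum $\hat B$, and
\item every stabilizer $G_y$ is abelian (cyclic, in the \'etale case) and fixes a rank-one projection in the fibre of $B$ at $y$.
\end{enumerate}
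The requirement on projections says that the Mackey obstructions vanish. It is automatic for cyclic groups. The cells belong to $\CT^G$.

A homomorphism $f\colon A\to B$ of continuous-trace algebras is \emph{spatial} if, for every irreducible representation $\pi$ of $B$, the nondegenerate part of $\pi\circ f$ is zero or irreducible. Quotient maps, inclusions of hereditary subalgebras and homomorphisms of commutative algebras are spatial. So are composites of spatial homomorphisms.

\begin{example}[The Bott Homomorphism]\label{ex-bott}
A spatial homomorphism $C_0(\R^k)\to C_0(S)\otimes M_n(\C)$ is the same as a based map $S^+\to S^k\wedge\C\PP^{n-1}_+$. Now $S^1\wedge\C\PP^1_+\simeq S^1\vee S^3$, and the inclusion of $S^3$ gives a spatial homomorphism
\[
\beta\colon C_0(\R)\to C_0(\R^3)\otimes M_2(\C).
\]
It is a $KK$-equivalence, since the reduced class of the tautological bundle generates $\tilde K^0(\C\PP^1)$. We normalize Bott periodicity so that it is given by $\beta$.
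\end{example}

A \emph{stabilization} of $B$ is an algebra $\tilde B=\Sigma^lB\otimes\K_G^{\otimes m}$. We identify it with $B$ in $KK^G_*$. It belongs to $\CT^G$ if $B$ does. For $A,B\in\CT^G$, call $z\in KK_*^G(A,B)$ \emph{geometric} if it is represented by an equivariant spatial homomorphism from some $\Sigma^kA$ to some stabilization of $B$.

The identifications between $B$ and $\tilde B$ are geometric in both directions. If $z$ is geometric then so is $-z$, by reflecting a suspension coordinate. Composites of geometric classes are geometric, since representatives can be composed after they have been stabilized.

\subsection{Cones and Telescopes}

The \emph{telescope} of a sequence of homomorphisms $f_n\colon B_n\to B_{n+1}$ is
\[
\mathrm{Tel}=\Bigl\{(\phi_n)\in\bigoplus_{n\ge0}C([0,1],B_n):\phi_0(0)=0,\ \phi_{n+1}(0)=f_n(\phi_n(1))\Bigr\}.
\]

\begin{lemma}\label{lem-cone}
Mapping cones and telescopes of equivariant spatial homomorphisms between algebras in $\CT^G$ belong to $\CT^G$.
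\end{lemma}

\begin{proof}
Let $f\colon A\to B$ be such a homomorphism. It determines a based map $\hat f\colon\hat B^+\to\hat A^+$, which sends $\pi$ to $\infty$ when $\pi\circ f=0$. We have $\|f(a)(y)\|=\|a(\hat f(y))\|$. The left side is a function in $C_0(\hat B)$, and the functions $\|a(\cdot)\|$ determine the topology of $\hat A^+$. Hence $\hat f$ is continuous.

The reduced mapping cone of $\hat f$ is compact Hausdorff. Removing its base point leaves a space $Y=\hat A\sqcup(\hat B\times(0,1))$, which is the spectrum of $C_f$ as a set. The algebra $C_0(Y)$ acts centrally on $C_f$, so the bijection $\hat C_f\to Y$ is continuous. Its inverse is continuous because the norm of each element of $C_f$ is continuous on $Y$.

Let $c\in C_f$ be positive and $\epsilon>0$. The trace of $(c-\epsilon)_+$ is a compactly supported continuous function on $\hat A$ and on $\hat B\times(0,1]$. These two functions match under $\hat f$, because $f$ is spatial. So the trace is continuous on $Y$, and $C_f$ has continuous trace.

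Condition (c) is inherited from $A$ and $B$. For properness, suppose that $y_i\to y$ and $g_iy_i\to y'$ in $Y$. The cone coordinate is invariant, so $y$ and $y'$ both lie in $\hat B\times(0,1)$ or both lie in $\hat A$. In the first case $(g_i)$ has a convergent subsequence because $\hat B$ is proper. In the second case we apply $\hat f$ and use that $\hat A$ is proper.

The same argument applies to telescopes, with $\hat B_{n+1}\times\{0\}$ glued to $\hat B_n\times\{1\}$ along $\hat f_n$.
\end{proof}

\begin{lemma}\label{lem-three}
The following constructions can be carried out within $\CT^G$.
\begin{enumerate}
\item A geometric class $A\to B$ fits into an exact triangle $A\to B\to B'$ in which $B\to B'$ is geometric.
\item Suppose that $i\colon I\to B$ and $b\colon I\to I'$ are geometric and that $b$ is invertible. Then there are geometric classes $j\colon B\to B'$ and $j'\colon I'\to B'$ such that $j$ is invertible and $j\circ i=j'\circ b$.
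\item A sequence of geometric classes $z_n\colon B_n\to B_{n+1}$ has a homotopy colimit $B$ for which the classes $B_n\to B$ are geometric.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the mapping cone of a representative $\Sigma^kA\to\tilde B$. The inclusion of the ideal $\Sigma\tilde B$ is spatial.

For (b), represent $i$ and $b$ on the same suspension of $I$. Together they give a spatial homomorphism $\Sigma^kI\to\tilde B\oplus\tilde I'$. Let $B'$ be its mapping cone, and let $j$ and $-j'$ be given by the inclusions of $\Sigma\tilde B$ and $\Sigma\tilde I'$. Exactness gives $j\circ i=j'\circ b$. As $b$ is invertible, $(i,b)$ is a split monomorphism with complement $B$. Hence $j$ is invertible.

For (c), we choose stabilizations $\tilde B_n$, each with at least one suspension, and spatial homomorphisms $f_n\colon\tilde B_n\to\tilde B_{n+1}$ representing $z_n$. Start with $\tilde B_0=\Sigma B_0$. Given $\tilde B_n$, repeated use of $\beta$ maps it spatially to a stabilization of $B_n$ with as many suspensions as we please. We follow this with a stabilization of a representative of $z_n$, and call the target $\tilde B_{n+1}$. Evaluation at $1$ now gives an extension
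\[
\textstyle 0\to\bigoplus\Sigma\tilde B_n\to\mathrm{Tel}\to\bigoplus\tilde B_n\to0 .
\]
Linear interpolation is an equivariant completely positive contractive section, and the boundary map is $\pm(1-\mathrm{shift})$. So $\mathrm{Tel}$ is the required homotopy colimit.
\end{proof}

\subsection{Attaching a Cell}

Our supply of spatial homomorphisms comes from the next result. We say that a homomorphism $\phi\colon C_0(\R^k)\to F(B)$ has \emph{rank one} if its nondegenerate part at each point of $\hat B$ is at most one-dimensional.

\begin{prop}\label{prop-snaith}
Let $B\in\CT^G$. Every element of $K_*(F(B))$ is the class of a rank-one homomorphism
\[
\phi\colon C_0(\R^k)\to F(\Sigma^lB)=\Sigma^lF(B)
\]
for some $k$ and $l$. We may take $\phi$ to vanish outside a compact subset of $\R^l\times G\backslash\hat B$.
\end{prop}

It leads to the enlargement described above.

\begin{prop}\label{prop-cell}
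Let $B\in\CT^G$, let $P$ be a cell and let $z\in KK^G_*(P,B)$. In the \'etale case, assume that $z$ is in the range of a map \eqref{eq-kappa}. Then there are $B'\in\CT^G$ and an invertible geometric class $j\colon B\to B'$ such that $j\circ z$ is geometric. If $B$ is a continuous field over $\go$, then so is $B'$.
\end{prop}

Both proofs are independent of the next two sections, and we postpone them to \S\ref{sec-snaith} and \S\ref{sec-cell}. Applying Lemma~\ref{lem-three}(a) to $j\circ z$ gives the form in which they are used.

\begin{cor}\label{cor-attach}
For $z$ as in Proposition~\ref{prop-cell}, there is an exact triangle $P\xrightarrow{z}B\to B''$ in which $B''\in\CT^G$ and $B\to B''$ is geometric.
\end{cor}

\section{The Main Theorem}

\begin{thm}\label{thm-main}
Let $G$ be a second countable, locally compact, Hausdorff \'etale groupoid or a compact Lie group, and let $A$ be a separable $G$-algebra. There are a continuous-trace algebra $B\in\CT^G\cap\Boot^G$, which is a continuous field over $\go$, and a $K$-equivalence $x\in KK^G(B,A)$. The class $x$ is invertible if and only if $A$ belongs to the bootstrap class $\Boot^G$.
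\end{thm}

We prove a little more, for use in Theorem~\ref{thm-morphisms}. Given any $B_0\in\CT^G\cap\Boot^G$ and $x_0\in KK^G(B_0,A)$, we will find a factorization
\begin{equation}\label{eq-factor}
x_0=x\circ z,\qquad z\colon B_0\to B\text{ geometric},\qquad x\colon B\to A\text{ a $K$-equivalence},
\end{equation}
with $B\in\CT^G\cap\Boot^G$. The theorem is the case $B_0=0$.

First we choose a countable set of \emph{tests}. A test consists of a homological functor $T$ that has countable values and preserves direct sums, a cell $P$, and a natural map $\kappa\colon T\to KK^G_*(P,\cdot)$. In the compact case there are countably many cells up to isomorphism. For each one we take $T=KK_*^G(P,\cdot)$ and let $\kappa$ be the identity.

In the \'etale case, fix $n$ and consider the bisections that generate the group of a chart of order $n$. Since $G$ is second countable, countably many of them have the same union as all of them. Doing this for every $n$ gives countably many \emph{preferred} charts. For each preferred chart $(C,U)$, choose a countable family of compact invariant sets $L\subset U$ that contains a neighborhood basis of every compact invariant subset of $U$. The tests are the functors $T=K_*^C(\,\cdot\,(L))$, with the maps \eqref{eq-kappa}.

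Next we construct algebras $B_n\in\CT^G\cap\Boot^G$, geometric classes $z_n\colon B_n\to B_{n+1}$, and classes $x_n\colon B_n\to A$ with $x_{n+1}\circ z_n=x_n$. We arrange that for every test,
\begin{enumerate}
\item if $a\in T(A)$, then $\kappa(a)$ factors through some $x_n$, and
\item if $b\in T(B_m)$ and $T(x_m)b=0$, then $\kappa(b)$ becomes zero in $KK_*^G(P,B_n)$ for some $n\ge m$.
\end{enumerate}
Each step deals with one element. For $a$ as in (a), we put $B_{n+1}=B_n\oplus P$ and $x_{n+1}=(x_n,\kappa(a))$. For $b$ as in (b), let $b'$ be its image in $T(B_n)$, and apply Corollary~\ref{cor-attach} to $\kappa(b')$ to get $B_{n+1}$. Since $x_n\circ\kappa(b')=\kappa(T(x_n)b')=0$, the class $x_n$ extends to $B_{n+1}$. In both cases we suspend $P$ or $B_{n+1}$ once if needed, so that $z_n$ and $x_{n+1}$ have degree zero. Each stage creates only countably many new tasks, so a diagonal enumeration attends to all of them.

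Let $B\in\CT^G$ be the homotopy colimit from Lemma~\ref{lem-three}(c). It lies in $\Boot^G$, and the $x_n$ extend to a class $x\colon B\to A$. In the compact case, (a) and (b) say precisely that $x$ is a $K$-equivalence.

In the \'etale case, let $(C,U)$ be a preferred chart, and let $L'\subset U$ be any compact invariant set. For every $G$-algebra $D$, the algebra $D(L')$ is the inductive limit of the $D(L)$, where $L$ runs through our chosen neighborhoods of $L'$. So each element of $K_*^C(A(L'))$ is the restriction of some $a\in K_*^C(A(L))$. By (a) and \eqref{eq-restrict}, it comes from $K_*^C(B(L'))$. Similarly, an element of $K_*^C(B_m(L'))$ that is killed by $x_m$ is the restriction of some $b\in K_*^C(B_m(L))$ that is killed by $x_m$. By (b) and \eqref{eq-restrict}, it dies in some $B_n$. Therefore the cone $Q$ of $x$ satisfies $K_*^C(Q(L'))=0$.

Now let $(C,U)$ be an arbitrary chart, and let $u\in U$ have stabilizer $C_u$. Two open bisections that share an arrow agree near that arrow. Hence there is a $C_u$-invariant open neighborhood $U'$ of $u$ on which $C_u$ agrees with the group of a preferred chart. We may assume that the translates of $U'$ by $C/C_u$ are disjoint. For compact invariant $L\subset C\cdot U'$ we get
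\[
K_*^C(Q(L))\cong K_*^{C_u}(Q(L\cap U'))=0 .
\]
Any compact invariant subset of $U$ is a finite union of such sets, so the same holds for it by Mayer--Vietoris and induction. Thus $x$ is a $K$-equivalence, and \eqref{eq-factor} is proved.

The cells are continuous fields over $\go$. This property passes to stabilizations, direct sums and $C_0(\go)$-subalgebras, and hence to cones and telescopes. So $B$ is a continuous field when $B_0=0$. Finally, if $A\in\Boot^G$ then $x$ is invertible by Lemma~\ref{lem-whitehead}, and the converse is clear. This finishes the proof of Theorem~\ref{thm-main}.

\medskip

In the next statement, $A$, $B$ and $Y$ are understood to be restricted to $H^{(0)}$.

\begin{cor}\label{cor-twisted}
Let $G$ be \'etale, let $A$ be any separable $G$-algebra, and let $B$ and $x$ be as in Theorem~\ref{thm-main}. Put $Y=\hat B$. For every open subgroupoid $H\subset G$, the class $x$ induces an isomorphism
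\[
K_*(B\rtimes H)\cong K_*^{\mathrm{top}}(H;A),
\]
and $B\rtimes H$ is Morita equivalent to the \cs-algebra of a twist over a groupoid equivalent to the proper groupoid $H\ltimes Y$. If $G$ is amenable, the right side is $K_*(A\rtimes H)$.
\end{cor}

\begin{proof}
Charts for $H$ are charts for $G$, so we may take $H=G$. Let $Q$ be the cone of $x$. By the going-down principle \cite[\S4]{BP}, the group $K_*^{\mathrm{top}}(G;Q)$ vanishes provided that $K_*^\Gamma(Q(U))=0$ for every open subgroupoid $\Gamma\ltimes U$ with $\Gamma$ finite. By \cite[\S3]{MNa}, it is enough to check this for the cyclic subgroups $C$ of $\Gamma$. If $V$ is open and $C$-invariant with compact closure in $U$, then $Q(V)$ is the kernel of $Q(\overline V)\to Q(\partial V)$. So $K_*^C(Q(V))=0$, and passing to the limit gives $K_*^C(Q(U))=0$.

Since $Y$ is proper, $K_*^{\mathrm{top}}(G;B)=K_*(B\rtimes G)$. Moreover $B\rtimes G=B\rtimes(G\ltimes Y)$, and \cite[Theorem~4.1]{vEW} supplies the twist. The last assertion is Tu's theorem \cite{Tu}.
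\end{proof}

We can also describe the morphisms between models. Together with Theorem~\ref{thm-main}, the following result says that the bootstrap category arises from the stable homotopy theory of spatial homomorphisms by a calculus of fractions.

\begin{thm}\label{thm-morphisms}
Let $B,B'\in\CT^G\cap\Boot^G$.
\begin{enumerate}
\item Every $w\in KK^G(B,B')$ has the form $j^{-1}\circ g$, where $g\colon B\to B''$ and $j\colon B'\to B''$ are geometric, $j$ is invertible, and $B''\in\CT^G\cap\Boot^G$.
\item An equivariant spatial homomorphism $f\colon B\to B'$ is zero in $KK^G$ if and only if there are $k\ge0$, $B''\in\CT^G\cap\Boot^G$ and an equivariant spatial $KK^G$-equivalence $j\colon\Sigma^kB'\to B''$ such that $j\circ\Sigma^kf$ is null-homotopic through equivariant spatial homomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply \eqref{eq-factor} to $(w,1)\colon B\oplus B'\to B'$. The resulting class $x\colon B''\to B'$ is invertible by Lemma~\ref{lem-whitehead}. The restrictions $g$ and $j$ of $z$ to the two summands are geometric, and they satisfy $x\circ g=w$ and $x\circ j=1$.

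(b) The condition is clearly sufficient. Suppose that $[f]=0$, and let $i\colon\Sigma B'\to C_f$ be the inclusion. The map $i\circ\Sigma f$ factors spatially through $C_0((0,1],B)$, so it is null-homotopic through spatial homomorphisms. Since $[f]=0$, the class $[i]$ has a left inverse $x_0$. Factor $x_0=x\circ z$ as in \eqref{eq-factor}. Again $x$ is invertible, and hence so is $z\circ[i]$. If $g\colon\Sigma^kC_f\to B''$ is a spatial representative of $z$, then $j=g\circ\Sigma^ki$ has the required properties.
\end{proof}

\section{A Partial Converse}\label{sec-converse}

Theorem~\ref{thm-main} shows that objects of the bootstrap class are equivalent to continuous fields of type~I algebras. Under an amenability hypothesis the converse holds.

\begin{prop}\label{prop-converse}
Suppose that $G$ is \'etale and a-T-menable, for example amenable. If $A$ is a $G$-algebra of type~I that is a continuous field over $\go$, then $A\in\Boot^G$.
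\end{prop}

\begin{proof}
We use the theorem of Higson--Kasparov and Tu \cite{HK,Tu} in the form given in \cite[\S3]{BP}. There are countably many open subgroupoids $H=\Gamma\ltimes U$, with $\Gamma$ finite, such that an object of $KK^G$ is zero as soon as its restrictions to all of them are zero. Let $R=\bigoplus_H\Ind_H^G\Res^G_H$. The bar resolution then shows that $A$ lies in the localizing subcategory generated by the $R^nA$ with $n\ge1$; see \cite[Proposition~3.18]{Me} and the proof of \cite[Theorem~3.1]{MNa}.

Up to Morita equivalence, $\Ind_H^G\Res_H^GA$ is the pull-back of $A$ along the local homeomorphism $G_U/\Gamma\to\go$. So it is again a continuous field of type~I. Induction preserves exact triangles and direct sums, and it takes cells to cells. We may therefore assume that $G=\Gamma\ltimes U$.

For a $\Gamma$-invariant open set $\Omega\subset U\times U$, let $A_\Omega$ be the corresponding ideal of $A\otimes C_0(U)$. We make it a $G$-algebra by means of the \emph{second} coordinate. We claim that $A_\Omega\in\Boot^G$.

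Call $\Omega$ \emph{basic} if it is a finite disjoint union of open rectangles that are permuted by $\Gamma$. In that case $A_\Omega$ is a finite sum of algebras
\[
\Ind_{\Gamma'\ltimes V'}^G\bigl(A(V)\otimes C_0(V')\bigr),
\]
where $\Gamma'$ is the stabilizer of $V\times V'$. By Example~\ref{ex-compact}, $A(V)\in\Boot^{\Gamma'}$. The functor $D\mapsto\Ind(D\otimes C_0(V'))$ preserves triangles and sums, and it takes $C(\Gamma'/C)$ to $P_{C,V'}$. So the claim holds for basic sets.

Given invariant open sets $\Omega_1$ and $\Omega_2$, choose invariant continuous functions $\chi_i\ge0$ with $\Omega_i=\{\chi_i>0\}$. Rescaling the intervals $(-\chi_1,\chi_2)$ identifies the mapping cone of $A_{\Omega_1\cap\Omega_2}\to A_{\Omega_1}\oplus A_{\Omega_2}$ with $\Sigma A_{\Omega_1\cup\Omega_2}$. Intersections of basic sets are basic, so by induction the claim holds for finite unions of basic sets. A general $\Omega$ is an increasing union of these, and $A_\Omega$ is the corresponding homotopy colimit. This proves the claim.

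Restriction to the diagonal $\Delta$ gives an extension of $G$-algebras
\[
0\to A_{(U\times U)\setminus\Delta}\to A_{U\times U}\to A\to0 .
\]
Since $A$ is a nuclear continuous field, it has a $C_0(U)$-linear completely positive contractive section \cite{Ba}. Averaging over $\Gamma$ makes the section equivariant. Hence $A\in\Boot^G$.
\end{proof}

Theorem~\ref{thm-main}, Proposition~\ref{prop-converse} and Example~\ref{ex-compact} combine to give the equivariant form of the Rosenberg--Schochet theorem.

\begin{cor}
Let $G$ be an a-T-menable \'etale groupoid or a compact Lie group. For a separable $G$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ belongs to $\Boot^G$.
\item $A$ is $KK^G$-equivalent to a type~I algebra that is a continuous field over $\go$.
\item $A$ is $KK^G$-equivalent to a continuous-trace algebra that is a continuous field over $\go$, and whose spectrum is a proper $G$-space with abelian stabilizers.
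\end{enumerate}
When $G$ is a group, the conditions on continuous fields are vacuous.
\end{cor}

\section{Proof of Proposition~\ref{prop-snaith}}\label{sec-snaith}

We organize the rank-one homomorphisms into a homology theory on $\CT^G$ and compare it with $K$-theory.

Let $B\in\CT^G$ have spectrum $Y$. A rank-one homomorphism $\phi\colon C_0(\R^k)\to F(B)$ has the form
\[
\phi(f)=(f\circ t)\,e ,
\]
where $t\colon(G\backslash Y)^+\to S^k=\R^k\cup\{\infty\}$ is a based map, and $e$ is an invariant continuous field of rank-one projections over the open set $\{t\neq\infty\}$. Conversely, every such pair $(t,e)$ defines a rank-one homomorphism. Fix a map $r\colon S^k\to S^k$ that stretches the open unit ball radially onto $\R^k$ and sends its complement to $\infty$. Then $r\phi=(r\circ t,e)$ is homotopic to $\phi$, and it vanishes outside the compact set $\{|t|\le1\}$. This accounts for the last sentence of the proposition.

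Let $[k,B]$ be the set of homotopy classes of rank-one homomorphisms $C_0(\R^k)\to F(B)$, where homotopies are rank-one homomorphisms into $F(C([0,1],B))$. Put
\[
\sigma(B)=\varinjlim_k\,[k,\Sigma^kB].
\]
This is an abelian group under concatenation in a suspension coordinate. Fix an identification $\C^2\otimes\HH_G\cong\HH_G$ by reindexing the summands. Tensoring with the homomorphism $\beta$ of Example~\ref{ex-bott} then gives a map $\sigma(B)\to\sigma(\Sigma^2B)$, and we define
\[
h(B)=\varinjlim_j\,\sigma(\Sigma^{2j}B).
\]
Thus $h$ is a homotopy invariant functor for equivariant spatial homomorphisms, and $h(\Sigma^2B)=h(B)$. Taking $KK$-classes gives a natural map
\[
c\colon h(B)\to K_0(F(B)),
\]
which respects the two periodicities. Call $B$ \emph{good} if $c$ is bijective for $B$ and for $\Sigma B$. It suffices to show that every $B\in\CT^G$ is good.

\begin{lemma}\label{lem-good}
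Let $B\in\CT^G$. If $I$ is an invariant ideal such that $I$ and $B/I$ are good, then $B$ is good. If $B$ is the closure of an increasing sequence of good invariant ideals, then $B$ is good.
\end{lemma}

\begin{proof}
By using $r$, we can give any representative or homotopy compact support. So $h$ commutes with increasing unions of ideals, and the second assertion follows.

For the first, we check that $h(I)\to h(B)\to h(B/I)$ is exact. After suspending $B$, we must consider a rank-one homomorphism $\phi\colon C_0(\R^k)\to F(B)$ whose image in $F(B/I)$ is null-homotopic. Let $X=(G\backslash Y)^+$, and let $X_0\subset X$ be the closed set corresponding to $B/I$, base point included. Then $\phi$ and the null-homotopy define a pair $(t,e)$ on
\[
\Lambda=(X\times\{0\})\cup(X_0\times[0,1])\subset X\times[0,1].
\]
Extend $t$ to a neighborhood of $\Lambda$. The restriction of $e$ to the compact set $\Lambda\cap\{|t|\le1\}$ extends to an invariant field of projections on a neighborhood $N_1$ of that set, by lifting and functional calculus. Since $B$ has continuous trace, the extension has rank one if $N_1$ is small. By compactness, $\Lambda$ has a neighborhood $N$ in which $\{|t|\le1\}$ is contained in $N_1$. So $(r\circ t,e)$ is defined on all of $N$.

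Choose a continuous $u\colon X\to[0,1]$ that equals $1$ on $X_0$ and satisfies $\{(\xi,s):s\le u(\xi)\}\subset N$. Pulling back along $(\xi,s)\mapsto(\xi,su(\xi))$ gives a homotopy from $r\phi$ to a rank-one homomorphism that vanishes on $X_0$. The latter takes values in $F(I)$, which proves exactness.

A half exact homotopy functor has long exact sequences \cite[\S21.4]{Bl}. The proof there uses only cones and cylinders, so by Lemma~\ref{lem-cone} it applies to $\CT^G$ with its spatial homomorphisms. The boundary maps for $K_*(F(\cdot))$ arise in the same way. Periodicity and the five lemma finish the proof.
\end{proof}

Define the \emph{type} of $y\in Y$ to be the pair $(\dim G_y,|\pi_0G_y|)$. We order types lexicographically.

\begin{lemma}\label{lem-local}
Suppose that all points of $Y$ have the same type. Then each $y\in Y$ has an invariant open neighborhood $O$ such that the restriction of $B$ to any invariant locally closed subset of $O$ is good.
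\end{lemma}

\begin{proof}
Let $H=G_y$ and let $S$ be a slice at $y$. In the \'etale case this means an open neighborhood of $y$ on which $G\ltimes Y$ restricts to $H\ltimes S$. The stabilizers of points of $S$ are closed subgroups of $H$ of the same type as $H$. Hence $H$ acts trivially on $S$. So $S$ is an open subset of $G\backslash Y$, and invariant sections over $O=G\cdot S$ correspond to $H$-invariant sections over $S$.

By assumption $H$ fixes a rank-one projection in the fibre at $y$. After shrinking $S$, we can extend it to an $H$-invariant field $e_0$ of rank-one projections over $S$. Then $B|_S$ is equivariantly isomorphic to $\K(B|_S\,e_0)$. It follows that
\[
(B\otimes\K_G)|_S\cong\K\Bigl(\bigoplus_{\chi\in\hat H}\mathcal E_\chi\Bigr),
\]
where $H$ acts on the Hilbert $C_0(S)$-module $\mathcal E_\chi$ by the character $\chi$. By the choice of $\HH_G$, each $\mathcal E_\chi$ is full, countably generated, and isomorphic to $\mathcal E_\chi^\infty$. So it is isomorphic to $C_0(S)\otimes\ell^2$ \cite{MP}.

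Let $S'\subset S$ be locally closed and let $B'$ be the restriction of $B$ to $G\cdot S'$. Then
\[
F(B')\cong C_0(S')\otimes c_0(\hat H)\otimes\K(\ell^2).
\]
The $H$-invariant rank-one projections in a fibre form the space $\hat H\times\PP(\ell^2)$. Hence rank-one homomorphisms into $F(\Sigma^lB')$ are based maps
\[
S^l\wedge S'^+\to S^k\wedge(\hat H\times\PP(\ell^2))_+ .
\]
Here the base point on the right has the sets $\{|t|>R\}$ as a neighborhood basis. The map $r$ shows that this does not change the based homotopy type, which is that of the CW complex $\bigvee_\chi S^k\wedge\C\PP^\infty_+$.

Tensoring with $\beta$ is induced by the Segre map, so it is multiplication by the Bott element of the ring spectrum $\Sigma^\infty\C\PP^\infty_+$. The map $c$ is induced by the tautological line bundle. Snaith's theorem \cite{Sn} says that this bundle induces an equivalence
\[
\Sigma^\infty\C\PP^\infty_+[\beta^{-1}]\simeq KU .
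\]
Thus $c$ is bijective if $S'^+$ is a finite complex. In general $S'^+$ is an inverse limit of finite complexes. Both $K$-theory and homotopy classes of maps into a CW complex turn such limits into direct limits, so $c$ is bijective for $B'$. The same argument applies to $\R\times S'$, and therefore $B'$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-snaith}]
Suppose first that all points have the same type. Cover $Y$ by a sequence of sets $O_n$ as in Lemma~\ref{lem-local}. The successive differences of the sets $O_1\cup\dots\cup O_n$ give good algebras, so $B$ is good by Lemma~\ref{lem-good}.

In general, the slice theorem shows that the points of type at most a given one form an invariant open set. The types form a countable well-ordered set. So Lemma~\ref{lem-good} and transfinite induction show that $B$ is good.
\end{proof}

\section{Proof of Proposition~\ref{prop-cell}}\label{sec-cell}

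We first note that Thom classes are geometric.

\begin{lemma}\label{lem-thom}
Let $Y_1$ be a $G$-space with $C_0(Y_1)\in\CT^G$ and $G\backslash Y_1$ compact, and let $W$ be a complex $G$-vector bundle over $Y_1$. Suppose that $I\in\CT^G$ is equipped with a $G$-map $\hat I\to Y_1$. Then $I\otimes_{Y_1}C_0(W)\in\CT^G$, and the Thom class $I\to I\otimes_{Y_1}C_0(W)$ is geometric.
\end{lemma}

\begin{proof}
The class $\CT^G$ is closed under pull-backs along $G$-maps into the spectrum, which gives the first assertion. In particular $C_0(W)\in\CT^G$. By \S\ref{sec-proper}(a) and Proposition~\ref{prop-snaith}, the class $\tau_W$ is represented by an equivariant, $C_0(Y_1)$-linear, spatial homomorphism
\[
\Sigma^kC_0(Y_1)\to\Sigma^lC_0(W)\otimes\K_G .
\]
Its tensor product with $I$ over $Y_1$ is again spatial.
\end{proof}

The next lemma separates the sheets of a transfer.

\begin{lemma}\label{lem-embed}
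Let $G$ be \'etale, and let $p\colon Z_1\to Y_1$ be a locally injective $G$-map between proper $G$-spaces with compact quotients. There are a complex $G$-vector bundle $W$ over $Y_1$, with an invariant metric, and a $G$-map $v\colon Z_1\to W$ over $Y_1$ such that $|v(z)-v(z')|\ge2$ whenever $z\ne z'$ and $p(z)=p(z')$.
\end{lemma}

\begin{proof}
Let $D$ be the space of such pairs $(z,z')$. The fibre product $Z_1\times_{Y_1}Z_1$ has compact quotient, because $Y_1$ is proper and $G\backslash Z_1$ is compact. The diagonal is open in it, because $p$ is locally injective. So $G\backslash D$ is compact.

Let $W_0$ be the bundle from \S\ref{sec-proper}(d). A $G_z$-fixed vector in the fibre of $p^*W_0$ at $z$ extends to an invariant section, which we can take to vanish on any other given orbit. Suppose that $(z,z')\in D$. If the two points lie in different orbits, choose such a section that is nonzero at $z$ and zero at $z'$. Otherwise $z'=gz$ with $g\in G_{p(z)}\setminus G_z$. The regular representation of $G_{p(z)}$ contains a vector that is fixed by $G_z$ and not by $g$, and we extend this vector. Either way we get an invariant section that separates $z$ from $z'$.

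By compactness, finitely many sections $v_1,\dots,v_m$ separate all pairs in $D$. Put $W=W_0^m$, and let $v$ be a sufficiently large multiple of $(v_1,\dots,v_m)$.
\end{proof}

Now let $B$, $P$ and $z$ be as in Proposition~\ref{prop-cell}, and put $Y=\hat B$. We will find the following data:
\begin{enumerate}
\item an invariant open set $Y_0\subset Y$, contained in an invariant closed set $Y_1$ with compact quotient;
\item a complex $G$-vector bundle $W$ over $Y_1$;
\item a factorization $z=i\circ z_0$ through the inclusion $i$ of the ideal $I=B|_{Y_0}$, such that $\tau_W\circ z_0\colon P\to I\otimes_{Y_1}C_0(W)$ is geometric.
\end{enumerate}
This will suffice. By Lemma~\ref{lem-thom} we can apply Lemma~\ref{lem-three}(b) to $i$ and $b=\tau_W$, and then $j\circ z=j'\circ\tau_W\circ z_0$ is geometric. If $B$ is a continuous field over $\go$, then so are $I$ and its pull-back to $W$, and hence so is the mapping cone $B'$.

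\subsection*{The compact case}
Let $P=C(M)$, and let $\xi\in K_*^G(C_0(N)\otimes B)$ correspond to $z$ under \eqref{eq-dual}. Since $C_0(N)\otimes B\in\CT^G$, Proposition~\ref{prop-snaith} represents $\xi$ by an invariant rank-one homomorphism $\phi$ with compact support. So $\phi$ takes values in a stabilization of $C_0(N)\otimes B|_{Y_0}$, for some invariant open set $Y_0$ with compact closure $Y_1$. Applying \eqref{eq-dual} to $I=B|_{Y_0}$ gives $z_0$. We regard the representation $W$ as a bundle over $Y_1$. Then $\tau_W\circ z_0$ is represented by $(\mu\otimes1)\circ(1\otimes\phi)$, which is spatial.

\subsection*{The \'etale case}
Let $P=P_{C,V}$ and $z=\kappa(b)$, where $(C,U)$ is a chart, $L\subset U$ is compact and invariant with interior $V$, and $b\in K_*^C(B(L))$. Write $Y_S$ for the part of $Y$ over $S\subset\go$.

Apply Proposition~\ref{prop-snaith} to the finite group $C$ and the algebra $B(L)\in\CT^C$. It represents $b$ by an invariant rank-one homomorphism
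\[
\phi\colon C_0(\R^k)\to\Sigma^lB(L)\otimes\K_C ,
\]
supported over a relatively compact, $C$-invariant, open subset $O$ of $Y_L$. Over $V$ we regard $C_0(V)\otimes\HH_C$ as a submodule of $\HH_G$, by means of the open subgroupoid $C\ltimes V$.

Consider the proper $G$-space $(G_U/C)\times_{\go}Y$. Its projection $p$ to $Y$ is a local homeomorphism, and it contains $Y_U$ as an open subset. Inside it, put
\[
Z_0=G\cdot(O\cap Y_V)\qquad\text{and}\qquad Z_1=G\cdot\overline O .
\]
Let $Y_0=p(Z_0)$ and $Y_1=p(Z_1)$. Then $Z_0$ and $Y_0$ are open, while $Z_1$ and $Y_1$ are closed and have compact quotients. Choose $W$ and $v$ by Lemma~\ref{lem-embed}. From now on we restrict $p$ to $Z_0$ and $W$ to $Y_0$.

Translating $\phi$ gives an equivariant spatial homomorphism $\Phi\colon\Sigma^kP\to\Sigma^lp^*I\otimes\K_G$, where
\[
\Phi(f)([g],gy)=g\cdot\bigl(\phi(f(\,\cdot\,,[g]))(y)\bigr)\qquad\text{for }y\in O\cap Y_V .
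\]
This is well defined because $\phi$ is $C$-invariant. Put $z_0=p_!\circ[\Phi]$, where $p_!$ has been tensored with $I$ over $Y_0$. The restriction of $\Phi$ to $\Sigma^kC_0(V)$ is the $C_0(V)$-linear extension of $\phi$. It is supported on $O\cap Y_V$, where $p$ is the inclusion into $Y$. So \eqref{eq-adj} takes $i\circ z_0$ to the restriction of $b$ to $V$. This means that $i\circ z_0=\kappa(b)=z$.

It remains to see that $\tau_W\circ z_0$ is geometric. For $0\le s\le1$, define $\iota_s\colon p^*W\to W$ by
\[
\iota_s(\zeta,w)=s\,v(\zeta)+\frac{w}{1+s|w|}.
\]
Together these maps form an equivariant local homeomorphism $p^*W\times[0,1]\to W\times[0,1]$ over $Y_0\times[0,1]$. Hence $(\iota_0)_!=(\iota_1)_!$ in $KK^{G\ltimes Y_0}$. The map $\iota_0$ is the pull-back of $p$ to $W$, so commutativity of the exterior product over $Y_0$ gives $\tau_W\circ p_!=(\iota_0)_!\circ\tau_{p^*W}$. The map $\iota_1$ is injective by the choice of $v$, so $(\iota_1)_!$ is the inclusion of an ideal. Tensoring with $I$, we obtain
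\[
\tau_W\circ z_0=(\iota_1)_!\circ\tau_{p^*W}\circ[\Phi].
\]
The outer factors are classes of spatial homomorphisms, and the middle factor is geometric by Lemma~\ref{lem-thom}. This proves Proposition~\ref{prop-cell}.

\begin{thebibliography}{99}

\bibitem{ABG} M. Ando, A. J. Blumberg and D. Gepner, \emph{Twists of $K$-theory and TMF}, Superstrings, geometry, topology, and \cs-algebras, Proc. Sympos. Pure Math., vol.~81, Amer. Math. Soc., 2010, pp.~27--63.

\bibitem{AK} Y. Arano and Y. Kubota, \emph{A categorical perspective on the Atiyah--Segal completion theorem in $KK$-theory}, J. Noncommut. Geom. \textbf{12} (2018), 779--821.

\bibitem{Ba} A. Bauval, \emph{$RKK(X)$-nucl\'earit\'e (d'apr\`es G. Skandalis)}, $K$-Theory \textbf{13} (1998), 23--40.

\bibitem{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BP} C. B\"onicke and V. Proietti, \emph{Categorical approach to the Baum--Connes conjecture for \'etale groupoids}, arXiv:2202.08067.

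\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem{DEM} I. Dell'Ambrogio, H. Emerson and R. Meyer, \emph{An equivariant Lefschetz fixed-point formula for correspondences}, Doc. Math. \textbf{19} (2014), 141--193.

\bibitem{EM1} H. Emerson and R. Meyer, \emph{Equivariant representable $K$-theory}, J. Topol. \textbf{2} (2009), 123--156.

\bibitem{EM2} H. Emerson and R. Meyer, \emph{Bivariant $K$-theory via correspondences}, Adv. Math. \textbf{225} (2010), 2883--2919.

\bibitem{vEW} E. van Erp and D. P. Williams, \emph{Groupoid crossed products of continuous-trace \cs-algebras}, J. Operator Theory \textbf{72} (2014), 557--576.

\bibitem{GM} D. Gepner and L. Meier, \emph{On equivariant topological modular forms}, Compos. Math. \textbf{159} (2023), 2638--2693.

\bibitem{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

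\bibitem{Il} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{Ka} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kh} M. Khorami, \emph{A universal coefficient theorem for twisted $K$-theory}, J. Topol. \textbf{4} (2011), 535--542.

\bibitem{LG} P.-Y. Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des.~I}, $K$-Theory \textbf{16} (1999), 361--390.

\bibitem{LO} W. L\"uck and B. Oliver, \emph{The completion theorem in $K$-theory for proper actions of a discrete group}, Topology \textbf{40} (2001), 585--616.

\bibitem{Me} R. Meyer, \emph{Homological algebra in bivariant $K$-theory and other triangulated categories.~II}, Tbil. Math. J. \textbf{1} (2008), 165--210.

\bibitem{MNa} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem for actions of finite groups on \cs-algebras}, arXiv:2406.11787.

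\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{MP} J. A. Mingo and W. J. Phillips, \emph{Equivariant triviality theorems for Hilbert \cs-modules}, Proc. Amer. Math. Soc. \textbf{91} (1984), 225--230.

\bibitem{Pa} J. Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. \textbf{158} (2022), 2046--2081.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Se} G. Segal, \emph{$K$-homology theory and algebraic $K$-theory}, $K$-theory and operator algebras, Lecture Notes in Math., vol.~575, Springer, 1977, pp.~113--127.

\bibitem{Sn} V. Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981), 325--330.

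\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\bibitem{TXL} J.-L. Tu, P. Xu and C. Laurent-Gengoux, \emph{Twisted $K$-theory of differentiable stacks}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 841--910.

\end{thebibliography}

\end{document}
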